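\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Nearly Complete Conversion of an Atomic Fermi Gas to a
Molecular Bose Gas at a Finite Sweep Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We bound the efficiency $\eta$ with which a sweep through a narrow
Feshbach resonance turns a uniform Fermi gas into molecules. The bounds
are proved for the atom-molecule quantum Boltzmann equation, with all
molecular momenta retained and no assumption of equilibrium during the
sweep. For Landau-Zener parameter $\Gamma$, the unconverted fraction is
at most a constant times $T/T_F+\Gamma^{-1/3}$. At $T=0$ it is also at
most $(36/\Gamma)^{3/11}$. A lower bound shows that the temperature term
has the optimal order, and that the approach to complete conversion
cannot be exponential.
\end{abstract}

\maketitle

Sweeping a magnetic field through a Feshbach resonance is a standard way
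to make ultracold molecules. Strecker, Partridge, and Hulet applied it to
a degenerate Fermi gas at the narrow 543 G resonance of $^6$Li
\cite{Strecker03}. They fitted the yield to an exponential in the inverse
sweep rate and found that it leveled off near 50\%, as it had in $^{40}$K
\cite{Regal03}. Models that give each atom one partner reproduce this
ceiling \cite{Pazy04,Chwedenczuk04}, but yields of about 90\% were later
measured at a broad resonance \cite{Hodby05}. The usual account of these
yields rests on the kinetic equations of Williams, Nikuni, Nygaard, and
Clark \cite{Williams04}, together with the hypothesis that the gas remains
in equilibrium at constant entropy \cite{Williams06,Watabe08}. That
hypothesis gives no error bound at a finite sweep rate. The rate dependence
is known as a series for fast sweeps \cite{Dobrescu06}, and for slow sweeps
when the distributions are taken to be Maxwellian \cite{Williams04} or only
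one molecular mode is kept \cite{Pazy05,Gurarie09,Sun16}. In this paper, we
treat the kinetic equations of a uniform gas without these simplifications.
We prove that the yield approaches 100\% for cold gases and slow sweeps,
and we bound the remainder from both sides. To our knowledge, these are the
first such bounds for a degenerate, spin-balanced gas in three dimensions
with a continuum of molecular states.

We consider two spin states, each of density $n_F$, and measure energies in
units of the initial Fermi energy $E_F$. The molecular level lies at
$2\mu$ above threshold. It is lowered at a constant rate from any
$\mu_0\ge1$ to $\mu=0$, where resonant reactions end. The gas starts with
no molecules, in a Fermi-Dirac distribution with $\theta=T/T_F\le1$. For
atom-molecule coupling $g$, the Landau-Zener parameter is
$\Gamma=\pi g^2n_F/(\hbar E_F|d\mu/dt|)$, and we take $\Gamma\ge1$. Let
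$f(\epsilon)$ and $n(w)$ be the atomic and molecular occupations at kinetic
energies $\epsilon$ and $w$, and write $f'=f(\epsilon')$. Two atoms can
form a molecule with $w=\epsilon+\epsilon'-2\mu$ if their energies lie in
the resonant region
\begin{equation}
\Omega:\quad |\sqrt\epsilon-\sqrt{\epsilon'}|\le2k\le
\sqrt\epsilon+\sqrt{\epsilon'},\qquad k=\sqrt\mu ,
\end{equation}
or equivalently $(\epsilon-\epsilon')^2\le8\mu w$. At fixed $\epsilon$, the
partner energies fill an interval of length $8k\sqrt\epsilon$. At fixed
$w=2q^2$, the energy $\epsilon$ fills $I_w=[(q-k)^2,(q+k)^2]$. We use the
narrow-resonance form of the equations of Ref.~\cite{Williams04}, without
mean-field shifts or background collisions. Integration over angles gives
\begin{gather}
\sqrt\epsilon\,\dot f=-\lambda\int(a-b)\,d\epsilon',\qquad
\sqrt{8w}\,\dot n=\lambda\int_{I_w}(a-b)\,d\epsilon,\label{kin}\\
a=ff'(1+n),\qquad b=(1-f)(1-f')\,n,\nonumber
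\end{gather}
where $\lambda=3\Gamma/2$, a dot means $-d/d\mu$, and the first integral
runs over resonant partners. The atom number per spin state is
$N_a=\int\sqrt\epsilon f\,d\epsilon$ and the molecule number is
$N_m=\int\sqrt{8w}\,n\,dw$. Their sum is $2/3$, so the unconverted fraction
is $1-\eta=\frac32N_a(\mu=0)$.

Our main result is that there are absolute constants $C_1,C_2>0$ such that
\begin{equation}
\frac{C_1\,\sigma}{[\ln(e+\delta/\sigma)]^{4/3}}\le1-\eta\le C_2\,\delta,
\qquad \delta=\theta+\Gamma^{-1/3},\quad\sigma=\theta+\Gamma^{-1}.
\label{main}
\end{equation}
Both sides are of order $T/T_F$ once $\Gamma\ge(T_F/T)^3$. At $T=0$ we also
prove the explicit bound
\begin{equation}
1-\eta\le(36/\Gamma)^{3/11}.\label{explicit}
\end{equation}
The idea behind the upper bounds is that the sweep can heat the gas only
while atoms lag behind the descending level. A lag produces entropy at a
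rate proportional to $\Gamma$, and a cold gas can hold little entropy.
Below, $X\lesssim Y$ means $X\le CY$ with an absolute constant $C$, and
$\iint$ denotes integration over $\Omega$.

We begin with the balance of energy and entropy. The kinetic energy per
spin state,
$K=\int\epsilon^{3/2}f\,d\epsilon+\frac12\int w\sqrt{8w}\,n\,dw$, obeys
$\dot K=\mu\dot N_a$. The excitation energy above a Fermi sea filled to
$\mu$ is
\begin{align}
E&=K-\mu N_a+\tfrac4{15}\mu^{5/2}\nonumber\\
&=\int|\epsilon-\mu|\,|f-1_{\epsilon<\mu}|\sqrt\epsilon\,d\epsilon
+\tfrac12\int w\sqrt{8w}\,n\,dw ,
\end{align}
and its rate of change is the lag,
\begin{equation}
\dot E=Q\equiv N_a-\tfrac23\mu^{3/2}.\label{energy}
\end{equation}
The quantity $K+\mu N_m$ has derivative $-N_m$, so it never exceeds the
initial kinetic energy $\frac25+O(\theta^2)$. Hence $K\lesssim1$ throughout,
and $E\lesssim\theta^2$ at $\mu=1$. The entropy is
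$S=2\int\sqrt\epsilon\,\phi_F\,d\epsilon+\int\sqrt{8w}\,\phi_B\,dw$, with
$\phi_F=-f\ln f-(1-f)\ln(1-f)$ and $\phi_B=(1+n)\ln(1+n)-n\ln n$.
Initially $S\gtrsim\theta$. Equation~(\ref{kin}) gives
$\dot S=\lambda\iint(a-b)\ln(a/b)$, and
$(a-b)\ln(a/b)\ge4(\sqrt a-\sqrt b)^2$, so
\begin{equation}
\dot S\ge6\Gamma D,\qquad D=\iint J^2,\qquad J=\sqrt a-\sqrt b .\label{H}
\end{equation}
Maximizing $S-2E/\vartheta$ state by state gives, for every $\vartheta>0$,
\begin{equation}
S\le\frac{2E}{\vartheta}
+2\int\sqrt\epsilon\,\ln(1+e^{-|\epsilon-\mu|/\vartheta})\,d\epsilon
-\int\sqrt{8w}\,\ln(1-e^{-w/\vartheta})\,dw .\label{gibbs}
\end{equation}

These manipulations need no assumption on the solution. The derivatives
$\dot f$ and $\dot n$ are $-8\lambda k$ and $\lambda k$ times averages of
$a-b$. They preserve $0\le f\le1$ and $n\ge0$, and
$\dot n\le\lambda k(1+n)$. In a reaction, $\sqrt\epsilon$,
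$\sqrt{\epsilon'}$, and $q$ differ by at most $2k$. Picard iteration in the
supremum norm with weights $e^{\sqrt\epsilon}$ and $e^q$ therefore gives a
unique solution for the whole sweep, continuous in the initial data. If
$f$, $1-f$, and $n$ initially exceed small multiples of the inverse
weights, they continue to do so, and $S$ may be differentiated. The
integrated form of Eq.~(\ref{H}), which is all we use, extends to our
initial data by dominated convergence.

Two algebraic facts let us eliminate the molecular distribution, however
sharply it is peaked. Write $s=\sqrt f$ and $c=\sqrt{1-f}$. For a resonant
pair of states $(1,2)$, set $\alpha=s_1s_2$ and $\beta=c_1c_2$. Then
$J_{12}^2=\alpha^2-\beta^2+(\alpha\sqrt n-\beta\sqrt{1+n})^2$, so
\begin{equation}
J_{12}^2\ge\alpha^2-\beta^2=f_1+f_2-1.\label{inv}
\end{equation}
A pair that is inverted, in the sense familiar from lasers, thus always
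produces entropy. For any four states define
$M(1,2;3,4)=s_1s_2c_3c_4-c_1c_2s_3s_4$. If $(1,2)$ and $(3,4)$ are resonant
with the same $w$, then $\sqrt{1+n}\,M=c_3c_4J_{12}-c_1c_2J_{34}$, so
\begin{equation}
|M(1,2;3,4)|\le|J_{12}|+|J_{34}|.\label{four}
\end{equation}

The first fact alone bounds the lag of an arbitrary distribution:
\begin{equation}
Q\le E/\mu+\sqrt{1.1\,\mu D}.\label{lag1}
\end{equation}
Since $Q$, $E$, and $D$ scale as $\mu^{3/2}$, $\mu^{5/2}$, and $\mu^2$, it
suffices to prove this at $\mu=1$. With $G=\sqrt\epsilon\,(2-\epsilon)$,
\[
Q-E\le\int_1^2Gf\,d\epsilon-\int_0^1G(1-f)\,d\epsilon .
\]
Reflect the momentum $r=\sqrt\epsilon\in(1,\sqrt2)$ about the Fermi surface
to obtain $\epsilon^*=(2-r)^2$. Because
$G\,d\epsilon=2[1-(1-\epsilon)^2]\,dr$ and $\epsilon-1\ge1-\epsilon^*$, we
have $G(\epsilon)\,d\epsilon\le G(\epsilon^*)\,|d\epsilon^*|$. Also
$G\le1.1$ everywhere, and $G$ decreases from 1 to 0 on $[1,2]$. For $0<z<1$
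the pair $(\epsilon+z,\epsilon^*)$ is resonant, so Eq.~(\ref{inv}) gives
\[
Q-E\le z+\int_1^2G(\epsilon)\,[f(\epsilon+z)+f(\epsilon^*)-1]\,d\epsilon
\le z+1.1\int J^2(\epsilon+z,\epsilon^*)\,|d\epsilon^*| .
\]
Average over $0<z<z_0$. The pairs lie on one side of the diagonal of
$\Omega$, so $Q-E\le z_0/2+1.1D/(2z_0)$. The choice $z_0=\sqrt{1.1D}$ proves
Eq.~(\ref{lag1}). If this $z_0$ exceeds 1, the claim follows from $Q-E\le1$.

We can now prove Eq.~(\ref{explicit}). At $T=0$,
Eqs.~(\ref{energy}) and (\ref{lag1}) show that $\mu E$ starts from zero at
$\mu=1$ and grows at a rate of at most $\mu^{3/2}\sqrt{1.1D}$. By
Eq.~(\ref{H}) and the Cauchy-Schwarz inequality,
$(\mu E)^2\le1.1S_f/(24\Gamma)$, where $S_f$ is the final entropy. Write
the final kinetic energy as $\frac25x^{5/2}$, so that $x\le1$. The Pauli
principle gives $1-\eta\le x^{3/2}$. At $\mu=0$ the last two terms of
Eq.~(\ref{gibbs}) sum to
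$\frac{\sqrt\pi}2(2-2^{-1/2}+\sqrt8)\,\zeta(\frac52)\,\vartheta^{3/2}
<4.9\,\vartheta^{3/2}$. Taking $\vartheta=0.4x$ gives $S_f\le3.24\,x^{3/2}$.
For $\mu\le x$, compare $E$ with
$E_x=\int_\mu^x(\epsilon-\mu)\sqrt\epsilon\,d\epsilon$. Whenever $E<E_x$,
the Pauli principle forces $N_a\le\frac23x^{3/2}$ and hence
$\dot E\le\dot E_x$. Such a gap could never close, whereas $E=E_x$ at
$\mu=0$. Therefore $E\ge E_x$, which at $\mu=x/3$ gives
$\mu E\ge0.0649\,x^{7/2}$. Combining these inequalities yields
$x^{11/2}\le36/\Gamma$, and Eq.~(\ref{explicit}) follows.

Equation~(\ref{lag1}) allows $E$ to grow as $1/\mu$, while isentropic
heating gives only $1/\sqrt\mu$. The upper bound in Eq.~(\ref{main}) needs
the sharp coefficient. We claim that every distribution satisfies, at
$\mu=1$,
\begin{equation}
Q-\tfrac12E\lesssim D^{1/2}+E^{1/5}D^{2/5}+E^{3/2}.\label{lag2}
\end{equation}
To prove this, label states by $\xi=\epsilon-1$, so that a pair is resonant
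when $(\xi-\xi')^2\le8(\xi+\xi')$. For $\xi>0$, let $p(\xi)=f(1+\xi)$ and
$h(\xi)=1-f(1-\xi)$ be the particle and hole occupations. Put
$P=\int_0^2p\,d\xi$. Since $p\le1$, we have $P^2\le2E$. In $Q-E/2$,
particles carry the weight $\sqrt{1+\xi}\,(1-\xi/2)$, which is at most 1
and is negative for $\xi>2$. Holes are subtracted with the weight
$\sqrt{1-\xi}\,(1+\xi/2)\ge1-\xi^2$. It is thus enough to show that
\begin{equation}
\Delta\equiv P-\int_0^1(1-\xi^2)h\,d\xi\lesssim w_0+P^3,\qquad
w_0=\max\{D^{1/2},(PD)^{2/5}\}.\label{goal}
\end{equation}
Because $\Delta\le P\le2$, we may take $P$ and $D$ smaller than any fixed
constant. We may take $D>0$, since it enters only as an upper bound. We may
also take $\Delta>0$, which implies $\int_0^{1/2}h\,d\xi\le4P/3$.

We first show that few particles lie far above the Fermi surface. For
$54P\le\xi\le2$, take $0<x<\xi/8$, $3\xi/8<y<\xi/2$, and $y'=\xi-x-y$. The
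pairs $(\xi,-x)$ and $(y,y')$ are resonant with the same $w$, so
Eq.~(\ref{four}) gives
\[
p(\xi)\,[1-h(x)-p(y)-p(y')]\le
4J_{\xi,-x}^2+4J_{yy'}^2+2h(x)p(y)p(y').
\]
The average of the bracket over $x$ and $y$ is at least
$1-27P/\xi\ge\frac12$. Integrating over $x$, $y$, and $\xi$, and noting
that $y,y'>3\xi/8$, we obtain
\begin{equation}
\int_\Lambda^2\xi^2p\,d\xi\lesssim
D+P\Big(\int_{3\Lambda/8}^2p\,d\xi\Big)^2
\qquad(\Lambda\ge54P).\label{tail}
\end{equation}
The choice $\Lambda=54P$ shows that
$m_2\equiv\int_0^2\xi^2p\,d\xi\lesssim D+P^3$.

We next match the remaining particles with holes. For any
$w,\Lambda\in(0,1)$,
\begin{equation}
\Delta\le w+m_2+\int_\Lambda^2p\,d\xi
+\int_0^\Lambda[p(\xi+w)-h(\xi)]_+\,d\xi .\label{match}
\end{equation}
If $D\ge P^3$, choose $\Lambda=D^{1/4}$ and average over
$2\Lambda^2<w<3\Lambda^2$. The pair $(\xi+w,-\xi)$ is then resonant, so by
Eq.~(\ref{inv}) the last term averages to at most $D/\Lambda^2$. The third
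term is at most $m_2/\Lambda^2$. Hence $\Delta\lesssim\sqrt D$, as required.
From here on, let $D<P^3$ and $\Lambda=P^{2/3}$. Then $m_2\lesssim P^3$, so
the integral in parentheses in Eq.~(\ref{tail}) is $\lesssim P^{5/3}$, and
\begin{equation}
\int_\Lambda^2p\,d\xi\lesssim\sqrt D+P^3,\qquad
\int_0^2\sqrt p\,d\xi\lesssim P.\label{small}
\end{equation}
The second bound is the Cauchy-Schwarz inequality with weight $P^2+\xi^2$.
Only the last term of Eq.~(\ref{match}) remains. For $w$ as small as $w_0$
its pair need not be resonant, so we reach it through a chain of resonant
pairs.

The chain needs a supply of partly filled states. Since $m_2\lesssim P^3$,
there is an absolute constant $L\ge1$ with $\int_{LP}^2p\,d\xi\le P/4$. The
part of $(P/4,LP)$ on which $p\ge1/(4L)$ then has measure at least $P/4$.
Let $\mathcal Z$ be the part of $(P/8,3LP)$ on which $p>3/4$. Any two of its
points are resonant, so Eq.~(\ref{inv}) gives $|\mathcal Z|^2\le2D<2P^3$.
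Consequently
\[
\mathcal U=\{u\in(P/4,LP):\ 1/(4L)\le p(u)\le3/4\}
\]
has measure at least $P/5$. Now let $\mathcal B$ be the set of states
$|z|\le P/8$ with $s_z<1/(32L)$. If $z\in\mathcal B$, $u,u'\in\mathcal U$,
and $y=u+u'-z\notin\mathcal Z$, then $M(u,u';z,y)\ge1/(32L)$, and both pairs
are resonant. For each $z$, these $(u,u')$ fill an area $\gtrsim P^2$.
Integrating the square of Eq.~(\ref{four}) gives
$|\mathcal B|P^2\lesssim|\mathcal B|D+PD$. Therefore
$|\mathcal B|\lesssim D/P\le\min\{D^{2/3},P^2\}$.

To build the chain, set $\tau=\min\{\sqrt{w_0},P/8\}$. Take $w_0<w<2w_0$,
$0<z<\tau$, and $z'=w-z$. Since $w_0\le P^{3/2}$, both $|z|$ and $|z'|$ are
at most $P/8$. The ratio $|\mathcal B|/\tau$ is small, so
$z,z'\notin\mathcal B$ on at least half of this $(w,z)$ rectangle, and we
keep only that part. For $0<\xi<\Lambda$ and $u\in\mathcal U$, call the
states $\xi+w$ and $-\xi$ states 1 and 2, and let $v=\xi+u+z'$. The pairs
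$(1,u)$ and $(z,v)$ have equal total energy, as do $(2,v)$ and $(z',u)$. All
four pairs are resonant, because their sums are at least $P/8$ and their
entries are $O(P^{2/3})$. The pair $(z,z')$ is resonant because
$(z-z')^2\le4w_0$. We have
\[
M(1,u;z,v)=X_1c_v-Y_1s_v,\qquad M(2,v;z',u)=X_2s_v-Y_2c_v,
\]
with $X_1=s_1s_uc_z$, $Y_1=c_1c_us_z$, $X_2=s_2c_{z'}c_u$, and
$Y_2=c_2s_{z'}s_u$. Multiply these by $X_2+Y_2$ and $X_1+Y_1$,
respectively, and add. The result is $(c_v+s_v)(X_1X_2-Y_1Y_2)$, where
$c_v+s_v\ge1$ and $X_1X_2-Y_1Y_2=s_uc_uM(1,2;z,z')$. Since
$s_uc_u\gtrsim1$, Eq.~(\ref{four}) implies
\[
|M(1,2;z,z')|\lesssim|J_{1u}|+|J_{2v}|+|J_{zv}|+|J_{z'u}| .
\]
With $\alpha=s_1s_2$, $\beta=c_1c_2$, $\alpha'=s_zs_{z'}$, and
$\beta'=c_zc_{z'}$, there is the identity
\[
(\alpha-\beta)(\alpha'+\beta')=2M(1,2;z,z')+(\alpha'-\beta')(\alpha+\beta).
\]
Here $\alpha'\gtrsim1$, so Eq.~(\ref{inv}) gives
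$\alpha'-\beta'\lesssim J_{zz'}^2$. Moreover,
$p(\xi+w)-h(\xi)=\alpha^2-\beta^2$, and $\alpha+\beta\le2s_1$ when this is
positive. It follows that
\begin{equation}
[p(\xi+w)-h(\xi)]_+\lesssim
s_1\big(|J_{1u}|+|J_{2v}|+|J_{zv}|+|J_{z'u}|\big)+s_1^2J_{zz'}^2 .
\label{chain}
\end{equation}

We integrate Eq.~(\ref{chain}) over $\xi$ and average over $u$, $w$, and
$z$, using $\int s_1^2\,d\xi\le P$ and $\int s_1\,d\xi\lesssim P$. The
arguments of the five factors $J$ are parametrized, with unit Jacobian, by
$(\xi,u)$, $(\xi,u)$, $(\xi,z)$, $(z,u)$, and $(w,z)$, respectively. By the
Cauchy-Schwarz inequality, the first two terms contribute $\lesssim\sqrt D$
and the next two $\lesssim\sqrt{PD/\tau}$. The last contributes
$\lesssim PD/(w_0\tau)$. The definitions of $w_0$ and $\tau$ give
$PD/\tau\le8w_0^2$, so each contribution is $\lesssim w_0$. With
Eqs.~(\ref{match}) and (\ref{small}), this proves Eq.~(\ref{goal}) and hence
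Eq.~(\ref{lag2}).

The upper bound in Eq.~(\ref{main}) now follows by tracking $W=\sqrt\mu\,E$.
Restoring $\mu$ in Eq.~(\ref{lag2}) gives
\begin{equation}
\dot W=\sqrt\mu\,\Big(Q-\frac E{2\mu}\Big)\lesssim
\mu D^{1/2}+\mu^{3/5}W^{1/5}D^{2/5}+\mu^{-5/2}W^{3/2}.\label{W}
\end{equation}
Let $Y=\kappa\delta$ and $\mu_*=(\kappa Y)^{2/3}$, where $\kappa$ is a large
absolute constant. Suppose that $\mu_*<1$, and that $W\le Y^2$ on $[\mu,1]$
for some $\mu\ge\mu_*$. The right side of Eq.~(\ref{gibbs}) is
$\lesssim E/\vartheta+\vartheta\sqrt\mu+\vartheta^{3/2}$. Choosing
$\vartheta=Y/\sqrt\mu\le\mu$ gives $S\lesssim Y$, so that
$\int_\mu^1D\,d\mu'\lesssim Y/\Gamma\le Y^4/\kappa^3$ by Eq.~(\ref{H}).
Integrating Eq.~(\ref{W}) with H\"older's inequality, we find
\[
W(\mu)\lesssim\theta^2+Y^2\big(\kappa^{-3/2}+\kappa^{-6/5}+\kappa^{-1}\big)
\lesssim Y^2/\kappa .
\]
For large $\kappa$ this gives $W\le Y^2/2$. By continuity, $W\le Y^2$ holds
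all the way down to $\mu_*$, and $E(\mu_*)\le\mu_*^{5/2}$. For
$\mu\le\mu_*$, splitting the atoms at $\epsilon=2\mu_*$ gives
$\dot E\le N_a\lesssim\mu_*^{3/2}+E/\mu_*$. Gronwall's inequality then gives
$E\lesssim\mu_*^{5/2}$, and therefore
\begin{equation}
N_a\lesssim\delta,\qquad K\lesssim\delta^{5/3}\qquad(\mu\le\mu_*).
\label{end}
\end{equation}
If instead $\mu_*\ge1$, then $\delta\gtrsim1$ and Eq.~(\ref{end}) is
immediate. This proves the upper bound.

For the lower bound, we show that a gas which ends with few atoms cannot
hold the entropy it has acquired. Let $\rho=N_a(0)$. We may assume that
$\rho\le\sigma$ and that $\rho$ is smaller than any fixed constant. Consider
$V=\int\sqrt\epsilon\,f(1-f)\,d\epsilon$. Using $a-b=ff'-n(1-f-f')$ and
$ff'(2-f-f')\le f(1-f)+f'(1-f')$, we obtain
\[
\dot V=-\lambda\iint(a-b)(1-f-f')\ge\lambda F-16\lambda kV,\qquad
F=\iint\big[n(1-f-f')^2+ff'\big].
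\]
Put $\mu_1=\Gamma^{-2/3}\le\mu_*$, so that
$\lambda\int_0^{\mu_1}k\,d\mu=1$. Since $V(0)\le\rho$, we have
$V\lesssim\rho$ on $[0,\mu_1]$ and $\lambda\int_0^{\mu_1}F\,d\mu\lesssim\rho$.
We can therefore fix an instant $\mu\in(\mu_1/2,\mu_1)$ at which
$F\lesssim k\rho$.

At this instant $S\gtrsim\sigma$. To see this, integrate
$\dot N_a=-\lambda\iint(a-b)$ back from $\mu=0$. The Cauchy-Schwarz
inequality and $\iint n=kN_m$ give $N_a\lesssim\sqrt\rho$, so
$N_m\ge\frac12$. At $\mu=1$, on the other hand,
$N_m=-Q\le\sqrt{2E}\lesssim\theta$. In between,
$\iint(a+b)\le8kN_a+kN_m\lesssim1$, so $|\dot N_m|\lesssim\Gamma\sqrt D$.
Equation~(\ref{H}) then yields $\frac12\lesssim\theta+\sqrt{\Gamma S}$.
Together with $S\gtrsim\theta$, this gives $S\gtrsim\sigma$.

To bound $S$ from above, we use the fact that any group of states has
entropy $\lesssim\Phi(U)=U\ln(e+\delta/U)$ if its population is $\lesssim U$.
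The same holds for molecular states whose volume $\int\sqrt{8w}\,dw$ is
$\lesssim U$. Both statements follow from $K\lesssim\delta^{5/3}$ and
$\phi_B\le yn-\ln(1-e^{-y})$, which holds for all $y>0$ and also for
$\phi_F$ with $f$ in place of $n$. Let $\vartheta=\delta^{5/3}/U$. For the
first statement, take $y=w/\vartheta+\frac52\ln(e+\delta/U)$. For the
second, take $y=w/\vartheta$ and use $-\ln(1-e^{-y})\le\ln(1+1/y)$, whose
integral over a given volume is largest on the lowest states. Because
$\phi_F$ depends only on $\min\{f,1-f\}\le2f(1-f)$, the atoms carry entropy
$\lesssim\Phi(\rho)$.

For the molecules, let $\bar f$ be the average of $f$ over $I_w$. The bound
on $F$ and Jensen's inequality give
\begin{equation}
\int\sqrt{8w}\,n\,(1-2\bar f)^2\,dw\lesssim\rho .\label{mol}
\end{equation}
Consider first $q\ge2k$. Here $I_w\times I_w\subset\Omega$, and each
$\epsilon$ belongs to $I_w$ for a range of $q$ of length at most $2k$. Since
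$\sqrt{8w}\,dw=16q^2dq$ and $|I_w|=4qk$,
\[
\int_{q\ge2k}\sqrt{8w}\,\bar f^{\,2}\,dw\le\frac2k\iint ff'\lesssim\rho .
\]
The states with $\bar f>\frac14$ thus have volume $\lesssim\rho$. The
others have population $\lesssim\rho$ by Eq.~(\ref{mol}). Both groups carry
entropy $\lesssim\Phi(\rho)$. Now consider $q<2k$, and let
$P_1=\int_\mu^{9\mu}f\,d\epsilon$. As $[\mu,9\mu]^2\subset\Omega$, we have
$P_1^2\lesssim k\rho$. The interval $I_w$ lies in $[0,9\mu]$, and a fraction
$\frac12-q/(4k)$ of it lies below $\mu$. Hence
$\bar f\le\frac12-q/(4k)+P_1/(4qk)$. For $q^2\ge2P_1$ this gives
$1-2\bar f\ge q/(4k)$. By Eq.~(\ref{mol}), these molecules have energy
$\lesssim\mu\rho$. The molecular part of Eq.~(\ref{gibbs}) then bounds their
entropy by a constant times $(\mu\rho)^{3/5}$. The remaining states, with
$q^2<2P_1$, have volume $\lesssim(k\rho)^{3/4}$.

Finally, write $\rho=r\sigma$ with $r\le1$, and use
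$k^3\le1/\Gamma\le\sigma$. Adding the contributions gives
\[
1\lesssim S/\sigma\lesssim r^{3/5}+r^{3/4}\ln\Big(e+\frac{\delta}{r\sigma}\Big)
\lesssim r^{3/5}+r^{3/4}\ln(e+\delta/\sigma).
\]
Thus $r\gtrsim[\ln(e+\delta/\sigma)]^{-4/3}$, which completes the proof of
Eq.~(\ref{main}).

These bounds cover a regime that the single-mode results do not. The exact
single-mode solution for $N$ pairs gives
$1-\eta\approx\Gamma^{-1}\ln(N/\Gamma)$ for slow sweeps \cite{Sun16}, so the
sweep must become slower as the gas grows. Gurarie obtained
$\Gamma^{-1}\ln[1/(\Gamma\gamma)]$ for a resonance of dimensionless width
$\gamma$, in the window $\ln[1/(\Gamma\gamma)]\ll\Gamma\ll1/\gamma$
\cite{Gurarie09}. That window excludes $\gamma\to0$ at fixed $\Gamma$, which
is the regime of Eq.~(\ref{kin}). Our bounds contain neither $N$ nor
$\gamma$. A power $1/3$ was found earlier in a model with one molecular mode
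and no atomic dispersion \cite{Pazy05}. Controlling a gas through its
entropy production is an established method in kinetic theory
\cite{Villani03}. Its extension to fermions in Ref.~\cite{Borsoni23} keeps
the occupations away from 1, whereas Eqs.~(\ref{lag1}) and (\ref{lag2}) hold
up to a filled Fermi sea. Our upper bounds use only the balance laws and
Eq.~(\ref{H}). They therefore survive the addition of any elastic collisions
that conserve energy and do not lower the entropy.

The results have limits. At $T=0$ we have placed the decay of $1-\eta$
between $\Gamma^{-1/3}$ and $\Gamma^{-1}(\ln\Gamma)^{-4/3}$, but we have not
determined the exponent. We have taken Eq.~(\ref{kin}) from
Ref.~\cite{Williams04} and have not bounded its error relative to the
many-body Schr\"odinger equation. Trapping and inelastic loss are omitted, so
we do not claim to explain the plateau seen in Ref.~\cite{Strecker03}. For
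orientation, take the density of that experiment,
$n_F=3\times10^{12}$ cm$^{-3}$, with a background scattering length of 60
Bohr radii, a resonance width of 0.1 G, and a moment difference of two Bohr
magnetons. Then $\Gamma$ is about 0.8 times the inverse sweep rate in ms/G.
Equation~(\ref{explicit}) gives $\eta>50\%$ for $\Gamma\ge460$. At this rate
the level crosses the Fermi sea in about 10 ms, well within the reported
lifetime of 1 s. The estimate is only indicative, since
$g\sqrt{n_F}\approx0.3E_F$ is not very small at this density.

Strecker \textit{et al.} suggested that a slow sweep of a gas at $T=0$ should
lead directly to a molecular condensate \cite{Strecker03}.
Equation~(\ref{end}) gives a quantitative version at finite rate and
temperature. For small $\delta$, the molecules emerge with a mean kinetic
energy $\lesssim\delta^{5/3}E_F$. The thermal population of a condensed ideal
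Bose gas scales as the $3/5$ power of its energy. If the molecules are
isolated and equilibrate as such a gas, their condensate fraction is
therefore $1-O(T/T_F+\Gamma^{-1/3})$, with no evaporative cooling.

\end{document}
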